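\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\e}{\varepsilon}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Cs}{\mathscr{C}}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\Th}{Th}

\begin{document}

\title{Metric semilattices of definable sets in continuous logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The non-empty definable sets of a continuous first-order theory form a join-semilattice equipped with the Hausdorff metric. Hanson asked which semilattices occur and whether superstability restricts them. We answer both questions for languages of each size, and up to uniform homeomorphism. A semilattice with a greatest element occurs in a language of infinite cardinality at most $\kappa$ if and only if it has a complete metric of density at most $\kappa$ for which the join is nonexpansive. It then occurs, with the given uniform structure, in a weakly minimal theory with trivial geometry. In particular, this identifies the Polish semilattices that occur in countable languages. More precisely, every uniformly closed semilattice of $[0,1]$-valued functions with a greatest element occurs isometrically once its metric $\rho$ is replaced by $\rho^\alpha$, for any $0<\alpha<1$. This fails for $\alpha=1$.
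\end{abstract}

\maketitle

\section*{Introduction}

In continuous first-order logic \cite{BBHU}, a closed subset $D$ of a metric structure counts as definable when the function $d(x,D)$ is a uniform limit of formulas. This condition survives finite unions, but it is usually lost on passing to an intersection or a complement. So the non-empty sets in one variable that are definable without parameters in a complete theory $T$ form only a join-semilattice, which we call $\Def(T)$.\footnote{The empty set is always definable. Adding it as a new least element gives the bounded semilattices considered in \cite{HSem}.} In compensation, $\Def(T)$ carries a complete metric, the Hausdorff metric $d_H$, whose density is bounded by the size of the language. For a countable language, $\Def(T)$ is a Polish semilattice.

Hanson \cite{HSem} raised two questions about these objects: which semilattices occur, and whether fewer of them occur for superstable theories. The two neighboring stability classes behave very differently. In an $\aleph_0$-stable theory every type has a basis of definable neighborhoods \cite{HCat}, so $\Def(T)$ cannot even be a two-element chain. On the other side, every type space $S_1(T)$ is topometrically isomorphic to that of a stable theory \cite{HTop}, so stability rules out nothing. In \cite{HSem}, Hanson realized the finite lattices in weakly minimal theories. He also realized several infinite examples in stable theories: successor ordinals and their reverses, a semilattice with an exact pair, and, in countable languages, the lattices of filters of countable meet-semilattices. He asked whether superstable theories suffice for these \cite[Question~2.1]{HSem}. We know of no earlier characterization of the semilattices that occur in countable languages.

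We will answer both questions while keeping track of the language and of the metric. Call a metric $\rho$ on a semilattice \emph{nonexpansive} if
\[
 \rho(a\vee a',b\vee b')\le\max(\rho(a,b),\rho(a',b')).
\]
The Hausdorff metric has this property, and it turns out to be the only constraint. \emph{For infinite $\kappa$, a semilattice with a greatest element is isomorphic to $\Def(T)$ for some $T$ in a language of size at most $\kappa$ if and only if it has a complete nonexpansive metric of density at most $\kappa$. The isomorphism can be taken to be a uniform homeomorphism, and $T$ can be taken to be weakly minimal with trivial geometry} (Theorem~\ref{thm:main}). Thus superstability places no restriction on $\Def(T)$, even when the size of the language and the uniform structure are prescribed.

The construction controls the metric exactly, up to a change of scale. If $L$ is a uniformly closed semilattice of $[0,1]$-valued functions with a greatest element and supremum metric $\rho$, we realize $(L,\omega\circ\rho)$ isometrically for every concave gauge $\omega$ with infinite slope at $0$ (Theorem~\ref{thm:realization}). For a gauge of finite slope this is impossible, already for $L=[0,1]$ (Proposition~\ref{prop:sharp}).

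Hanson's examples are circuits. A wire is a connected set of metrically isolated types, and a definable set contains all of a wire or none of it, so a wire carries one bit. We need wires that carry a real number. Multiplying a wire by an interval does not work, since a definable set can then drift continuously along it. Nor can we avoid the problem by choosing an ultrametric on the semilattice (Proposition~\ref{prop:ultra}). Our substitute for a wire is a long, thin, vertical sheet in $\Rb^4$ whose lower edge is almost horizontal. We arrange that every sheet can be approximated by unions of thin ones. Retracting a thin sheet pushes any definable set along it at nearly constant height.

Three ingredients descend from \cite{HSem}. The pushing argument elaborates the connectedness argument for wires, the merging of two sheets in Section~\ref{sec:finish} plays the part of the AND gate, and weak minimality is proved by exchanging components, as it is there. Theories whose models split into non-interacting components are studied in general in \cite{BYT}.

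\section{Metric semilattices}

All theories are complete and one-sorted, with $[0,1]$-valued metrics, and uniform limits of formulas count as formulas. By a \emph{semilattice} we mean a join-semilattice $L$ with a greatest element $1^L$. We use the following standard facts about type spaces. For (1) see \cite{BBHU,BYTop}, for (2) see \cite[Prop.~9.19]{BBHU} and \cite[Fact~1.1]{HSem}, and for (3) see \cite[Thm.~1.6]{BYLip}.

\begin{fact}\label{fact:types}
Let $X=S_1(T)$.
\begin{enumerate}
\item $X$ is compact Hausdorff. Its metric is complete, lower semi-continuous, and refines the topology.
\item A non-empty closed $D\subseteq X$ is definable if and only if $\{p:d(p,D)<r\}$ is a neighborhood of $D$ for every $r>0$. In that case $d(\cdot,D)$ is continuous.
\item If $0<r<d(p,q)$, there is a continuous $\frac1r$-Lipschitz $f:X\to[0,1]$ with $f(p)=0$ and $f(q)=1$.
\end{enumerate}
\end{fact}

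\subsection{Semilattices of functions}

\begin{defn}
A \emph{function semilattice} is a set $L\subseteq[0,1]^\Gamma$, for some set $\Gamma$, that has a greatest element and is closed under pointwise maxima and uniform limits. We give it the supremum metric $\rho$, which is complete and nonexpansive.
\end{defn}

\begin{prop}\label{prop:necessary}
If $\kappa$ is infinite and the language of $T$ has size at most $\kappa$, then $\Def(T)$ is isometrically isomorphic to a function semilattice of density at most $\kappa$.
\end{prop}
\begin{proof}
Fix $M\models T$. The map $D\mapsto1-d(\cdot,D)$ is an isometry from $\Def(T)$ into $[0,1]^M$ that takes unions to maxima. Since $M$ is complete, a Cauchy sequence $(D_n)$ in $\Def(T)$ has a non-empty closed Hausdorff limit $D$. Then $d(\cdot,D)$ is the uniform limit of the formulas $d(\cdot,D_n)$, so $D$ is definable. Finally, the space of formulas in one variable has density at most $\kappa$.
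\end{proof}

\begin{lem}\label{lem:normal}
If $\rho\le1$ is a complete nonexpansive metric on a semilattice $L$, then $L$ is isomorphic to a function semilattice whose metric lies between $\frac13\rho$ and $\rho$.
\end{lem}
\begin{proof}
Put $f(a,b)=\inf\{\rho(y,b):y\ge a\}$. Nonexpansiveness gives $f(a\vee a',b)=\max(f(a,b),f(a',b))$. If $y\ge a$ and $z\ge b$, then
\[
 \rho(y\vee z,b')\le\rho(y\vee z,b\vee z)+\rho(z,b')\le\rho(y,b)+\rho(z,b'),
\]
so $f(a,b')\le f(a,b)+f(b,b')$. As $f(b,b)=0$, the homomorphism $a\mapsto f(a,\cdot)\in[0,1]^L$ sends $a$ and $b$ to functions at distance $\max(f(a,b),f(b,a))\le\rho(a,b)$.

Suppose this distance is less than $r$. Choose $y\ge a$ and $z\ge b$ with $\rho(y,b)<r$ and $\rho(z,a)<r$. Then $\rho(y,z)=\rho(y\vee a,b\vee z)<r$, so $\rho(a,b)<3r$. Hence the map is bi-Lipschitz, and its image is complete.
\end{proof}

\subsection{Colors}

Fix a function semilattice $L$ and write $e(a,b)=\rho(a\vee b,b)$. This is the supremum of the positive part of $a-b$. It is decreasing in $b$, and $\rho(a,b)=\max(e(a,b),e(b,a))$.

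\begin{defn}
A \emph{color} is a $1$-Lipschitz function $\psi:L\to\Rb$ such that $\psi(a\vee b)=\max(\psi(a),\psi(b))$. We write $\Psi$ for the set of colors, with the topology of pointwise convergence.
\end{defn}

The set $\Psi$ is closed in $\Rb^L$. It contains the constants and the functions $e(\cdot,b)$. If $\psi,\psi'\in\Psi$ and $\lambda\in\Rb$, then $\psi+\lambda$, the maximum $\psi\vee\psi'$, and the minimum $\psi\wedge\lambda$ are colors. Every color takes its values in $[\psi(1^L)-1,\psi(1^L)]$. Since $\psi(a)\le\psi(a\vee b)$, we also have
\begin{equation}\label{eq:color}
 \psi\le\psi(b)+e(\cdot,b)\qquad\text{for all }b\in L.
\end{equation}

The next lemma recovers $L$ from its colors. It is a metric counterpart of the duality for semilattices in \cite{HMS}; compare the enriched dualities of \cite{HN}.

\begin{lem}\label{lem:duality}
Let $h:\Psi\to\Rb$ be continuous, and suppose that
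\[
 h(\psi\vee\psi')=h(\psi)\vee h(\psi'),\quad h(\psi+\lambda)=h(\psi)+\lambda,\quad h(\psi\wedge\lambda)=h(\psi)\wedge\lambda
\]
for all $\psi,\psi'\in\Psi$ and $\lambda\in\Rb$. Then there is $a\in L$ such that $h(\psi)=\psi(a)$ for all $\psi$.
\end{lem}
\begin{proof}
The first identity makes $h$ monotone. From $h(0)=h(1\wedge0)=(h(0)+1)\wedge0$ we get $h(0)=0$, so $h(\lambda)=\lambda$ for each constant $\lambda$. The set $K=\{\psi:h(\psi)\le0\}$ contains $0$ and is closed under $\vee$. Its members are bounded above by $1$, because $\psi(1^L)-1\le h(\psi)$. Viewed as an increasing net, $K$ therefore converges to a color $\psi_0\ge0$, and $h(\psi_0)\le0$ by continuity. Since $\psi-h(\psi)\in K$, we have $\psi\le h(\psi)+\psi_0$ for every color $\psi$.

Fix $r>0$ and let $I=\{a:\psi_0(a)<r\}$. This set is closed under joins. It is non-empty, as otherwise $h(\psi_0)\ge r$. The decreasing net $(e(\cdot,a))_{a\in I}$ converges to a color $\chi$ that vanishes on $I$. Thus $\chi\wedge r\le\psi_0$, so $h(\chi)\wedge r\le0$, and so $h(\chi)\le0$. By continuity there is $a_r\in I$ with $h(e(\cdot,a_r))<r$.

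For every color $\psi$, \eqref{eq:color} now gives $h(\psi)\le\psi(a_r)+r$, while $a_r\in I$ gives $\psi(a_r)\le h(\psi)+r$. Applying the second inequality to $\psi=e(\cdot,a_{r'})$ shows that $e(a_r,a_{r'})\le r+r'$. Hence $(a_r)$ is Cauchy as $r\to0$, and its limit is the required element.
\end{proof}

\section{Realizing metric semilattices}

\begin{defn}
A \emph{gauge} is a continuous, concave, non-decreasing function $\omega:[0,1]\to[0,1]$ with $\omega(0)=0$ and $\omega(1)=1$. It is \emph{steep} if $\omega(u)/u\to\infty$ as $u\to0$.
\end{defn}

For any gauge, $\omega(u)/u$ is non-increasing and $\omega(u)\ge u$. The gauges $u^\alpha$ with $0<\alpha<1$ are steep. For the construction, fix a function semilattice $L$ and a steep gauge $\omega$.

\subsection{Blades}

Let $V=\Rb^3\times\Rb$. We call the last coordinate \emph{height} and the others \emph{horizontal}. Give $V$ the metric
\[
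 d((p,t),(p',t'))=\min\bigl(1,\max(|p-p'|,|t-t'|)\bigr),
\]
and put $d(x,\varnothing)=1$. The word `bounded' will always have its Euclidean meaning.

The closed subsets of $V$ carry the Fell topology \cite{Fell}, in which $F_i\to F$ when $d(x,F_i)\to d(x,F)$ for every $x\in V$. Equivalently, every point of $F$ is a limit of points of the $F_i$, and every cluster point of points of the $F_i$ lies in $F$. A \emph{configuration} is a family $Y=(Y_a)_{a\in L}$ of closed subsets of $V$. Configurations have the product topology, which is Hausdorff. We write $|Y|$ for $Y_{1^L}$.

\begin{defn}
A \emph{track with top $c$} is a continuous, piecewise affine map $\gamma:(-\infty,c]\to\Rb^3$ with finitely many pieces, whose velocity on the unbounded piece has norm strictly between $0$ and $1$. We call this its \emph{final velocity}.

A \emph{blade} consists of a track $\gamma$ with top $c$ and a color $\psi$ with $c\le\psi(1^L)$. We treat it as the closed set
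\[
 W=\{(\gamma(s),t):s\le t\le c\}
\]
and call $s$ a \emph{parameter} of the point $(\gamma(s),t)$. A blade is \emph{slow} if its track has Lipschitz constant less than $1$.
\end{defn}

So a blade is a vertical sheet with a horizontal upper edge and a descending lower edge. Where the track moves fast, the lower edge is nearly horizontal.

\begin{defn}
A \emph{bundle} is a finite non-empty family of blades, with repetitions allowed, for which there is $\theta<1$ such that the following holds.
\begin{itemize}
\item[(D)] If $(p,t)$ lies in a blade of the family and $0<u\le1$, then some blade of the same color contains a point $(p',t-u)$ with $|p-p'|\le\theta\omega(u)$.
\end{itemize}
A bundle is \emph{generic} if its tracks are injective, have pairwise disjoint images, and have pairwise linearly independent final velocities.

A finite family $Y$ of blades determines a configuration, also written $Y$. The set $Y_a$ consists of the points $(p,t)$ that lie in some blade whose color $\psi$ has $t\le\psi(a)$.
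\end{defn}

Both (D) and the configuration depend only on the union of the blades of each color. A union of two bundles is a bundle. Within one blade we can always descend by
\begin{equation}\label{eq:descend}
 (\gamma(s),t)\longmapsto(\gamma(\min(s,t-u)),\,t-u),
\end{equation}
which changes the parameter by at most $u$. In particular, a slow blade is a bundle by itself.

Say that families of blades $Y^n$ converge \emph{bladewise} to $Y$ if they have the same index set, tops, and colors as $Y$, corresponding tracks converge pointwise, and all the tracks have a common Lipschitz constant and are affine on a common ray $(-\infty,s_0]$. Part (2) of the next lemma is the only place where steepness is used.

\begin{lem}\label{lem:perturb}
Let $Y$ be a bundle.
\begin{enumerate}
\item Suppose $Y^n\to Y$ bladewise. If points $(\gamma_n(s_n),t_n)$ of corresponding blades converge in $V$, then $(s_n)$ is bounded, and the limit lies in the corresponding blade of $Y$ and has every cluster value of $(s_n)$ as a parameter. Moreover, $Y^n\to Y$ as configurations.
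\item If $Y^n\to Y$ bladewise, then $Y^n$ is a bundle for all large $n$.
\item $Y$ is a bladewise limit of generic bundles.
\end{enumerate}
\end{lem}
\begin{proof}
The tracks converge uniformly on compact sets and their final velocities converge to non-zero limits. This gives (1).

For (2), let $\Lambda$ be a common Lipschitz constant. Take $\theta<1$ that witnesses (D) for $Y$ and exceeds the norms of its final velocities. By steepness there is $u_0\in(0,1]$ with $\Lambda u\le\theta\omega(u)$ for all $u\le u_0$. Consider a point $(\gamma_n(s),t)$ in a blade of $Y^n$, and let $0<u\le1$. If $u\le u_0$, or if $s\le s_0$ and $n$ is large, then \eqref{eq:descend} moves horizontally by at most $\theta\omega(u)$.

Otherwise $u>u_0$ and $s>s_0$. Apply (D) in $Y$ to $(\gamma(s),t)$, obtaining a point $(\tilde\gamma(\tilde s),t-u)$ in a blade of the same color. Since $\gamma(s)$ ranges over a bounded set and tracks are proper, $\tilde s$ lies in a compact interval independent of $n$, $s$, $t$, and $u$. The point $(\tilde\gamma_n(\tilde s),t-u)$ lies in the corresponding blade of $Y^n$, and
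\[
 |\gamma_n(s)-\tilde\gamma_n(\tilde s)|\le\theta\omega(u)+\e_n
\]
for a fixed sequence $\e_n\to0$. Once $\e_n\le\frac{1-\theta}2\omega(u_0)$, condition (D) holds with $\frac{1+\theta}2$.

For (3), choose $s_0$ below all tops and break points. For each track, take as vertices its values at $s_0-1$, at $s_0$, at its break points, and at its top. Move all the vertices slightly so that any four or fewer are affinely independent, interpolate affinely, and extend affinely below $s_0$. Consecutive pieces of a track now lie on distinct lines, and any other two pieces lie on skew lines. So the family is generic, and by (2) it is a bundle if the perturbation is small.
\end{proof}

\subsection{Building the structure}

Let $\Cs$ be the closure of the set of configurations of bundles. By Lemma~\ref{lem:perturb}, the generic bundles are dense in $\Cs$. The set $\Cs$ is invariant under translations of $V$ and under horizontal rotations. (A vertical translation adds a constant to each color.)

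For every $Y\in\Cs$, $a,b\in L$, and $x\in V$, we have
\begin{equation}\label{eq:config}
 Y_{a\vee b}=Y_a\cup Y_b\qquad\text{and}\qquad d(x,Y_b)\le d(x,Y_a)+\omega(\rho(a,b)).
\end{equation}
Both conditions are closed, so it suffices to check them for bundles. There the first is immediate. For the second, let $u=\rho(a,b)>0$. If $(p,t)$ lies in a blade of color $\psi$ and $t\le\psi(a)$, then $t-u\le\psi(b)$. So (D) gives a point of $Y_b$ within $\omega(u)$ of $(p,t)$.

\begin{defn}
Let $M$ be the disjoint union of two copies of $(|Y|,d)$ for each $Y\in\Cs$, with distance $1$ between different copies. For $a\in L$, let $P_a(x)=d(x,Y_a)$ on both copies of $|Y|$, and let $D_a$ be the zero set of $P_a$. Fix a dense $L_0\subseteq L$ of least cardinality. We regard $M$ as a structure with the $1$-Lipschitz predicates $(P_a)_{a\in L_0}$, and we put $T=\Th(M)$.
\end{defn}

\begin{prop}\label{prop:embedding}
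The map $a\mapsto D_a$ is a semilattice embedding of $L$ into $\Def(T)$, and $d_H(D_a,D_b)=\omega(\rho(a,b))$.
\end{prop}
\begin{proof}
Each $D_a$ is non-empty and $P_a=d(\cdot,D_a)$. By \eqref{eq:config}, the map preserves joins and $|P_a-P_b|\le\omega(\rho(a,b))$. So every $P_a$ is a formula, and $d_H(D_a,D_b)\le\omega(\rho(a,b))$.

For the reverse inequality we may assume that $u_0=\rho(a,b)=e(a,b)>0$. Fix $\theta\in(0,1)$. Take a blade of color $e(\cdot,b)$ and top $u_0$ whose track moves in one direction along a line, with speed $\theta\omega(u_0)/u_0$ on $[0,u_0]$ and speed $\frac{1-\theta}2$ on $(-\infty,0]$. Over a parameter interval of length $u\le1$, it moves by at most
\[
 \theta\min(u,u_0)\frac{\omega(u_0)}{u_0}+\frac{1-\theta}2u\le\frac{1+\theta}2\omega(u).
\]
So this blade is a bundle $Y$. The point with parameter $u_0$ lies in $Y_a$, whereas the points of $Y_b$ have parameter at most $0$. Hence $d_H(D_a,D_b)\ge\theta\omega(u_0)$. Now let $\theta\to1$.
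\end{proof}

The only thing we need to know about an arbitrary definable set is that it depends continuously on the configuration.

\begin{lem}\label{lem:continuity}
Let $E\in\Def(T)$. For $Y\in\Cs$, the set $E$ meets both copies of $|Y|$ in the same closed set $E(Y)$. The map $Y\mapsto E(Y)$ commutes with translations and horizontal rotations, and it is continuous in the Fell topology.
\end{lem}
\begin{proof}
If $j$ is a translation or a horizontal rotation, then using $j$ to exchange the first copy of $|Y|$ with the second copy of $|jY|$ gives an automorphism of $M$. This proves everything except continuity. Note that the formula $\varphi=d(\cdot,E)$ restricts to $d(\cdot,E(Y))$ on each copy of $|Y|$.

Suppose that $Y^i\to Y$ and $x_i\to x$ along an ultrafilter $\Uc$, where $x_i\in|Y^i|$. Let $N\subseteq M^\Uc$ consist of the elements represented by bounded families $(y_i)$ with $y_i$ in the first copy of $|Y^i|$. Taking limits in $V$ is an isometry from $N$ onto $|Y|$ that preserves each $P_a$. Let $N'$ be the diagonal image of the second copy of $|Y|$. Each of the disjoint sets $N$ and $N'$ is at distance $1$ from its complement in $M^\Uc$; for $N'$ this uses the compactness of closed bounded subsets of $V$. As the predicates are unary, exchanging $N$ with $N'$ is an automorphism of $M^\Uc$. Therefore
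\[
 \lim_{\Uc}d(x_i,E(Y^i))=d(x,E(Y)).
\]
If the $x_i$ lie in $E(Y^i)$, this shows that $x\in E(Y)$. Conversely, any $x\in E(Y)$ is a limit of points $x_i\in|Y^i|$, and the equation shows that it is a limit of points of $E(Y^i)$.
\end{proof}

\subsection{Weak minimality}

\begin{prop}\label{prop:wm}
The theory $T$ is weakly minimal with trivial geometry. In particular, it is superstable.
\end{prop}
\begin{proof}
For each $\e>0$, the $\e$-separated subsets of open unit balls in $M$ have uniformly bounded finite size. This transfers to the monster model, so $y\in\acl(x)$ whenever $d(x,y)<1$. Call the classes of the equivalence relation generated by $d(x,y)<1$ \emph{components}. Each component is algebraic over any of its points.

Suppose that $x\equiv x'$ and that the components of $x$ and $x'$ both miss a set $A$. Take an automorphism $f$ with $f(x)=x'$. Apply $f$ on the component of $x$, apply $f^{-1}$ on the component of $x'$ if that is a different component, and fix everything else. The result is an automorphism, so $x\equiv_Ax'$.

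Thus a non-algebraic $1$-type over any set is determined by its restriction to $\varnothing$. In particular, non-algebraic global $1$-types are invariant, and for $\lambda\ge2^{|T|+\aleph_0}$ the $1$-types over a set of size $\lambda$ have density at most $\lambda$. So $T$ is superstable, and a $1$-type can fork only by becoming algebraic.

Finally, suppose that $x\notin\acl(\varnothing)$ and that the component of $x$ misses $A$. Then unboundedly many conjugates of $x$ have components missing $A$, and all of them have the same type over $A$. So $\acl(A)$ is the union of $\acl(\varnothing)$ and the components that meet $A$, which is triviality.
\end{proof}

\subsection{There are no other definable sets}

Fix $E\in\Def(T)$. We will show that $E=D_a$ for some $a$, in four steps.
\begin{enumerate}
\item Membership in $E$ propagates at constant height along a blade, in the direction of decreasing parameter.
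\item Far in that direction a blade looks like a half-plane. So a point of $E$ in a blade yields a point of $E$ in a half-plane.
\item Conversely, a point of $E$ in a half-plane can be carried to any point of a blade with the same color and height.
\item Hence $E$ is described by a function on colors, to which Lemma~\ref{lem:duality} applies.
\end{enumerate}

\subsubsection{Step 1: Pushing along a blade}

\begin{lem}\label{lem:thin}
Let $W$ be a blade with injective track $\gamma$, let $x=(\gamma(s),t)\in W$, and let $s'<s$ and $\delta>0$. Then $W$ is a union of finitely many blades of its color, exactly one of which, $B$, contains $x$. The blade $B$ has a top $c_1\in[t,t+\delta]$ and an injective track $\beta$, and there are $\sigma,\sigma'$ with
\[
 t-2\delta\le\sigma'<\sigma\le t,\qquad\beta(\sigma)=\gamma(s),\qquad\beta(\sigma')=\gamma(s').
\]
\end{lem}
\begin{proof}
We first describe how to split a blade with track $\gamma$ and top $c$, given $m<c$ and $s_1\le m-\delta$. Let $r$ be the increasing bijection of $(-\infty,c]$ that is the identity on $[m,c]$, is affine on $[m-\delta,m]$ with $r(m-\delta)=s_1$, and has slope $1$ below $m-\delta$. The \emph{upper} blade has track $\gamma\circ r$. The \emph{lower} blade has as its track the restriction of $\gamma$ to $(-\infty,m]$. Since $r(\xi)\le\xi$, the upper blade is contained in the original one. Since $r^{-1}(\xi)\le\max(\xi,m)$, it contains all the original points of height at least $m$. The lower blade consists of the original points of height at most $m$. So their union is the original blade.

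Now let $c$ be the top of $W$. If $t+\delta<c$, split $W$ with $m=t+\delta$ and $s_1=s'$. The points of the upper blade at height $t$ lie over $\gamma((-\infty,s'])$, so $x$ is not among them. We are left with a blade of top $c_1=\min(c,t+\delta)$ whose track is a restriction of $\gamma$. Split it with $m=t-\delta$ and $s_1=\min(s',t-2\delta)$, and let $B$ be the upper blade (Figure~\ref{fig:thin}). Take $\sigma=r^{-1}(s)$ and $\sigma'=r^{-1}(s')$.
\end{proof}

\begin{figure}
\centering
\begin{tikzpicture}
 \fill[black!8] (0,3)--(9,3)--(9,0)--(3,0)--cycle;
 \fill[black!30] (1,2)--(9,2)--(9,0.4)--(8,1.4)--(1.4,1.6)--cycle;
 \draw[very thick] (9,3)--(0,3)--(3,0);
 \draw[thick] (9,2)--(1,2)--(1.4,1.6)--(8,1.4)--(9,0.4);
 \fill (2.6,1.8) circle (1.5pt) node[left]{$x$};
 \fill (7,1.8) circle (1.5pt);
 \draw[-stealth] (2.8,1.8)--(6.8,1.8);
 \node at (5.5,0.6) {$W$};
 \node at (8.6,1.5) {$B$};
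\end{tikzpicture}
\caption{The thin blade $B$ inside $W$. The parameter decreases to the right.}
\label{fig:thin}
\end{figure}

\begin{lem}\label{lem:push}
Let $Y$ be a generic bundle, and let $x=(\gamma(s),t)$ lie in its blade $W$. If $x\in E(Y)$, then $(\gamma(s'),t)\in E(Y)$ for all $s'<s$.
\end{lem}
\begin{proof}
Fix $\delta>0$. Replace $W$ by the blades from Lemma~\ref{lem:thin}, and list $B$ twice. This gives a bundle $Z$ with the same configuration as $Y$. Choose generic bundles $Z^n\to Z$ bladewise. By Lemma~\ref{lem:continuity} there are $x_n\in E(Z^n)$ with $x_n\to x$. The only blades of $Z$ containing $x$ are the two copies of $B$. By Lemma~\ref{lem:perturb}(1), after passing to a subsequence we may assume that $x_n$ lies in the blade $B^n$ corresponding to the first copy, and that its parameter tends to $\sigma$. So we may assume that this parameter exceeds $\sigma'$. Let $\beta_n$ be the track of $B^n$.

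For $y\in[\sigma',c_1]$, let $Z^{n,y}$ be obtained from $Z^n$ by replacing $\beta_n$ with $\xi\mapsto\beta_n(\min(\xi,y))$. This deletes the points of $B^n$ with parameter greater than $y$. If $y_n\to y$ along a subsequence, then $Z^{n,y_n}$ converges bladewise to the family obtained by making the same deletion in $Z$. The second copy of $B$ is intact there, so that family is a bundle with the configuration of $Y$. Lemma~\ref{lem:perturb} and the compactness of $[\sigma',c_1]$ therefore show two things. For large $n$, every $Z^{n,y}$ is a bundle. And $Z^{n,y_n}\to Y$ in $\Cs$ for every choice of the $y_n$.

Fix a large $n$. The map $y\mapsto E(Z^{n,y})$ is continuous. Consider the compact set
\[
 Q=\{(\beta_n(\xi),t'):\sigma'\le\xi\le t'\le c_1\}.
\]
The set of $y$ for which $E(Z^{n,y})$ meets $Q$ is closed. It contains $c_1$, since $x_n\in Q$. Let $y_n$ be its least element, and choose $z=(\beta_n(\xi),t'_n)$ in $E(Z^{n,y_n})\cap Q$. As $Z^n$ is generic, $\xi\le y_n$.

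We claim that $\xi=\sigma'$. If not, then $y_n>\sigma'$, and $z$ lies neither in another blade of $Z^n$ nor in the closed set of points of $B^n$ with parameter at most $\sigma'$. So $z$ has a neighborhood that meets $|Z^n|$ only inside $Q$. By continuity, $E(Z^{n,y})$ meets this neighborhood for $y$ slightly less than $y_n$. This contradicts minimality.

Thus $(\beta_n(\sigma'),t'_n)\in E(Z^{n,y_n})$ with $t-2\delta\le t'_n\le t+\delta$. Passing to a limit gives $(\gamma(s'),t')\in E(Y)$ for some $t'$ with $|t'-t|\le2\delta$. Since $\delta$ was arbitrary and $E(Y)$ is closed, we are done.
\end{proof}

\subsubsection{Step 2: From blades to half-planes}

For a line $\ell\subseteq\Rb^3$ and a color $\psi$, let $H(\ell,\psi)$ be the configuration with
\[
 H(\ell,\psi)_a=\ell\times(-\infty,\psi(a)].
\]
It belongs to $\Cs$, being a limit of horizontal translates of a slow blade with affine track, color $\psi$, and top $\psi(1^L)$. By Lemma~\ref{lem:continuity},
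\[
 E(H(\ell,\psi))=\ell\times A(\psi)
\]
for a closed set $A(\psi)\subseteq(-\infty,\psi(1^L)]$ that does not depend on $\ell$. Moreover, $A(\psi+\lambda)=A(\psi)+\lambda$, and $\psi\mapsto A(\psi)$ is continuous in the Fell topology on closed subsets of $\Rb$.

\begin{lem}\label{lem:out}
Let $Y$ be a generic bundle, and let $x=(\gamma(s),t)$ lie in a blade $W$ of color $\psi$. If $x\in E(Y)$, then $t\in A(\psi\wedge t)$.
\end{lem}
\begin{proof}
We first show that $t\in A(\psi\wedge c)$, where $c$ is the top of $W$. By Lemma~\ref{lem:push}, $(\gamma(s'),t)\in E(Y)$ for all $s'<s$. Translate $Y$ horizontally by $-\gamma(s')$ and let $s'\to-\infty$. The other blades leave every bounded set, because their final velocities are not parallel to the final velocity $v$ of $\gamma$. So the translates converge to $H(\Rb v,\psi\wedge c)$, and continuity gives $t\in A(\psi\wedge c)$.

Now fix $\delta>0$, decompose $W$ by Lemma~\ref{lem:thin} (with any $s'<s$), and approximate the resulting bundle bladewise by generic bundles $Z^n$. There are points of $E(Z^n)$ converging to $x$, and for large $n$ they lie in the blade corresponding to $B$. By the first paragraph their heights belong to $A(\psi\wedge c_1)$. Hence so does $t$. As $\delta\to0$ we have $c_1\to t$, so $t\in A(\psi\wedge t)$.
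\end{proof}

\subsubsection{Step 3: From half-planes to blades}

\begin{lem}\label{lem:in}
Let $Y$ be a generic bundle, and let $x=(\gamma(s),t)$ lie in a blade $W$ of color $\psi$. If $t\in A(\psi\wedge t)$, then $x\in E(Y)$.
\end{lem}
\begin{proof}
As $E(Y)$ is closed, we may assume that $s<t$. Fix $m_1$ and $m$ with $s<m_1<m<t$, and fix a unit vector $w\in\Rb^3$ that is not parallel to any final velocity of $Y$.

We begin by adding a distant blade. Let $N$ be so large that $-N<s$ and $\gamma$ is affine on $(-\infty,-N]$. Put $p_N=\gamma(-N)$. Choose $\lambda_N\ge N$ such that $q_N=p_N+\lambda_Nw$ is at Euclidean distance at least $N$ from all tracks of $Y$. Let $G_N$ be the slow blade of color $\psi$ and top $t$ with the following track $g$. As the parameter decreases from $t$, it moves in a straight line at speed $\frac12$ from $q_N+Nw$ to $p_N$, arriving at parameter $\tau=t-2(\lambda_N+N)$. After that it follows $\gamma$, so that $g(\xi)=\gamma(\xi-\tau-N)$ for $\xi\le\tau$. Let $Y^N$ be the bundle obtained by adding $G_N$ to $Y$.

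The image of $g$ lies in $(p_N+\Rb w)\cup\gamma((-\infty,-N])$, which leaves every bounded set as $N\to\infty$. So $Y^N\to Y$. On the other hand, within horizontal distance $N/2$ of $q_N$, the set $|Y^N|$ consists of points of $G_N$ over the line $p_N+\Rb w$, and it includes all such points with height in $[t-N,t]$. So the horizontal translates of $Y^N$ by $-q_N$ converge to $H(\Rb w,\psi\wedge t)$. Since $t\in A(\psi\wedge t)$, there are points
\[
 z_N=(q'_N,t_N)\in E(Y^N)\quad\text{with}\quad|q'_N-q_N|\to0\quad\text{and}\quad t_N\to t.
\]
Fix $N$ large enough that $t_N>m$, $\tau<m_1$, and $q'_N$ is on no track of $Y$. It suffices to prove that $(\gamma(s),t_N)\in E(Y^N)$, since we may then let $N\to\infty$.

To do this we divert the upper part of $G_N$ to $\gamma(s)$. Let $C$ be the blade of color $\psi$ whose track is the restriction of $g$ to $(-\infty,m]$. Let $B$ be the blade of color $\psi$ and top $t$ with track
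\[
 \beta(\xi)=\begin{cases}
 g(\xi)&m\le\xi\le t,\\
 g(r(\xi))&m_1\le\xi\le m,\\
 \gamma(r'(\xi))&s\le\xi\le m_1,\\
 \gamma(\xi)&\xi\le s.
 \end{cases}
\]
Here $r$ and $r'$ are the affine maps with $r(m)=m$, $r(m_1)=\tau$, $r'(m_1)=-N$, and $r'(s)=s$.

Since $r(\xi)\le\xi$ and $r'(\xi)\le\xi$ on the relevant intervals, $B\cup C\subseteq G_N\cup W$. Conversely, consider a point $(g(\xi),t')$ of $G_N$. If $t'\le m$, it lies in $C$. If $t'>m$, it lies in $B$ when $\xi\ge\tau$ and in $W$ when $\xi<\tau$. So $B\cup C\cup W=G_N\cup W$. Adding $B$ and $C$ to $Y$ therefore gives a bundle $Z$ with the same configuration as $Y^N$.

The only blade of $Z$ that contains $z_N$ is $B$. Every parameter of $z_N$ in $B$ exceeds $m_1$, because $\beta((-\infty,m_1])$ lies in the image of $\gamma$. Choose generic bundles $Z^n\to Z$ bladewise, and points of $E(Z^n)$ converging to $z_N$. For large $n$, Lemma~\ref{lem:perturb}(1) shows that these points lie in the blade corresponding to $B$ and have parameter greater than $s$. Let $\beta_n$ be the track of that blade and $t^n$ the height of the point. Lemma~\ref{lem:push} gives $(\beta_n(s),t^n)\in E(Z^n)$. In the limit, $(\gamma(s),t_N)\in E(Y^N)$.
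\end{proof}

\subsubsection{Step 4: Identifying the set}\label{sec:finish}

\begin{prop}\label{prop:onto}
There is $a\in L$ with $E=D_a$.
\end{prop}
\begin{proof}
Apply Lemmas~\ref{lem:out} and~\ref{lem:in} to a single slow blade with affine track, color $\psi$, and top $\psi(1^L)$. The set $E$ meets it in the points with height in $\{t\le\psi(1^L):t\in A(\psi\wedge t)\}$, and this set of heights is closed. Translating the blade so that it converges to a half-plane, we get
\[
 A(\psi)=\{t\le\psi(1^L):t\in A(\psi\wedge t)\}.
\]
It follows that $A(\psi\wedge\lambda)=A(\psi)\cap(-\infty,\lambda]$. The two lemmas can now be restated as follows.
\begin{itemize}
\item[($*$)] If $Y$ is a generic bundle and $(p,t)$ lies in a blade of color $\psi$, then $(p,t)\in E(Y)$ if and only if $t\in A(\psi)$.
\end{itemize}

Next we show that
\begin{equation}\label{eq:union}
 A(\psi\vee\psi')=A(\psi)\cup A(\psi').
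\end{equation}
Fix $v\in\Rb^3$ of norm $\frac12$. Take two blades with colors $\psi$ and $\psi'$ and tops $\psi(1^L)$ and $\psi'(1^L)$, both with track $s\mapsto sv$. They form a bundle $Y$. Its configuration is that of the single blade with track $s\mapsto sv$, color $\psi\vee\psi'$, and top $(\psi\vee\psi')(1^L)$. So by ($*$), the heights occurring in $E(Y)$ are exactly those in $A(\psi\vee\psi')$. Now approximate the two blades by generic bundles $Y^n$. By ($*$), $E(Y^n)$ consists of the points of the first blade with height in $A(\psi)$ and the points of the second with height in $A(\psi')$. These sets of heights are closed, so passing to the limit proves \eqref{eq:union}.

By \eqref{eq:union}, $A$ is monotone. Hence $A(\psi)\subseteq A(\psi+\lambda)=A(\psi)+\lambda$ for $\lambda>0$, which says that $A(\psi)$ is downward closed. Since $E\ne\varnothing$ and generic bundles are dense, $E(Y)\ne\varnothing$ for some generic $Y$. So some $A(\psi)$ is non-empty. Any two colors differ by a bounded function, so every $A(\psi)$ is non-empty.

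We can therefore write $A(\psi)=(-\infty,h(\psi)]$. The properties of $A$ established above say that $h$ satisfies the hypotheses of Lemma~\ref{lem:duality}. So there is $a\in L$ with $h(\psi)=\psi(a)$ for all $\psi$. By ($*$), $E(Y)=Y_a$ for every generic bundle $Y$. Both sides are continuous in $Y$, so they agree on all of $\Cs$.
\end{proof}

\subsection{The characterization}

Propositions~\ref{prop:embedding}, \ref{prop:wm}, and~\ref{prop:onto} together prove the following.

\begin{thm}\label{thm:realization}
Let $(L,\rho)$ be a function semilattice of density $\kappa$, and let $\omega$ be a steep gauge. There are a weakly minimal theory $T$ with trivial geometry, in a language of $\kappa$ unary predicates, and an isomorphism $a\mapsto D_a$ from $L$ onto $\Def(T)$ such that
\[
 d_H(D_a,D_b)=\omega(\rho(a,b))\qquad\text{for all }a,b\in L.
\]
\end{thm}

\begin{thm}\label{thm:main}
For a semilattice $L$ and an infinite cardinal $\kappa$, the following are equivalent.
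\begin{enumerate}
\item $L\cong\Def(T)$ for some theory $T$ in a language of size at most $\kappa$.
\item $L\cong\Def(T)$ for some weakly minimal theory $T$ with trivial geometry in a language of size at most $\kappa$.
\item $L$ has a complete nonexpansive metric of density at most $\kappa$.
\end{enumerate}
Given any metric as in (3), the isomorphism in (2) can be chosen to be a uniform homeomorphism.
\end{thm}
\begin{proof}
Clearly (2) implies (1), and (1) implies (3) by Proposition~\ref{prop:necessary}. Given a metric as in (3), replace it by its minimum $\rho$ with $1$, which is still complete and nonexpansive. Apply Lemma~\ref{lem:normal} and then Theorem~\ref{thm:realization} with $\omega(u)=\sqrt u$. We obtain (2), with $\sqrt{\rho/3}\le d_H\le\sqrt\rho$.
\end{proof}

In particular, all the semilattices constructed in \cite{HSem} occur in superstable theories, in languages of the same infinite size. This answers the second part of \cite[Question~2.1]{HSem}. The first part of that question concerns the type spaces themselves, and we do not address it.

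\section{Some examples and limitations}

\subsection{The gauge must be steep}

A gauge that is not steep satisfies $\omega(u)\le Cu$ for some $C$. So the next proposition shows that Theorem~\ref{thm:realization} fails for every such gauge, even with no condition on the theory.

\begin{prop}\label{prop:sharp}
For no theory $T$ is there a Lipschitz isomorphism from $([0,1],\max)$ onto $\Def(T)$.
\end{prop}
\begin{proof}
Suppose that $t\mapsto D_t$ is such an isomorphism, with Lipschitz constant $C$. We work in $X=S_1(T)$ and use Fact~\ref{fact:types}. Let $\tau(p)$ be the least $t$ with $p\in D_t$.

Let $g:X\to[0,1]$ be continuous and $\frac1{2C}$-Lipschitz. We claim that $Z_g=\{p:\tau(p)\le g(p)\}$ is definable. It contains $D_0$, and it is the zero set of the continuous function $F(p)=d(p,D_{g(p)})$. Given $p_0$, recursively choose $p_{n+1}\in D_{g(p_n)}$ with $d(p_n,p_{n+1})=F(p_n)$. Then
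\[
 F(p_{n+1})\le C|g(p_{n+1})-g(p_n)|\le\tfrac12F(p_n).
\]
So $(p_n)$ converges to a point of $Z_g$, and $d(p_0,Z_g)\le2F(p_0)$. This proves the claim.

Next suppose that $0<\tau(p)\le\tau(q)$ and $d(p,q)>2C(\tau(q)-\tau(p))$. Choose $s\in[0,\tau(p))$ with $r=2C(\tau(q)-s)<d(p,q)$. Take $f$ as in Fact~\ref{fact:types}(3), and put $g=s+(\tau(q)-s)f$. The definable set $Z_g$ contains $q$ but not $p$. This is impossible, since every $D_t$ that contains $q$ contains $p$.

Hence $d(p,q)\le2C|\tau(p)-\tau(q)|$ on the non-empty open set $U=X\setminus D_0$. So $U$ is totally bounded. Its metric closure is metrically compact, so the metric and logic topologies agree there. It follows that for $p\in U$, every metric ball around $p$ is a logic neighborhood of $p$. Then $\{p\}$ is definable. But it does not contain $D_0$, a contradiction.
\end{proof}

\begin{quest}
Which function semilattices are isometrically isomorphic to some $\Def(T)$ without a change of gauge?
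\end{quest}

\subsection{Countable languages}

By Theorem~\ref{thm:main}, the following occur in countable weakly minimal theories with their usual topologies: the chain $[0,1]$, the continuous functions from a compact metrizable space to $[0,1]$, and the non-empty closed convex subsets of a closed Euclidean ball. For compact semilattices the criterion can be stated without a metric.

\begin{cor}
A compact Hausdorff topological semilattice $L$ is topologically isomorphic to some $\Def(T)$ if and only if it is metrizable and each point has a basis of neighborhoods that are subsemilattices. In that case $T$ can be taken to be countable and weakly minimal.
\end{cor}
\begin{proof}
Balls in a nonexpansive metric are subsemilattices, which gives necessity. Conversely, Lawson \cite{Lawson} proved that in a compact Hausdorff semilattice with such neighborhood bases, the continuous homomorphisms into $([0,1],\max)$ separate points. By metrizability, countably many such homomorphisms $f_n$ suffice. Then $\sup_n2^{-n}|f_n(a)-f_n(b)|$ is a compatible nonexpansive metric, and Theorem~\ref{thm:main} applies.
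\end{proof}

A semilattice may have many complete separable nonexpansive metrics. One might hope that an ultrametric can always be found among them, which would reduce the countable case of Theorem~\ref{thm:main} to inverse limits of countable semilattices. This is not so.

\begin{prop}\label{prop:ultra}
The semilattice $L$ of convergent sequences in $[0,1]$ occurs in a countable weakly minimal theory, but it has no complete separable nonexpansive ultrametric.
\end{prop}
\begin{proof}
The first statement holds because $L$ is a separable function semilattice. Let $\rho$ be a complete nonexpansive ultrametric on $L$. The order is closed, so a decreasing Cauchy sequence converges to its infimum in $L$.

For finite $F\subseteq\Nb$, let $v_F$ be $0$ on $F$ and $1$ elsewhere. Suppose that $\rho(v_{F\cup\{n\}},v_F)\to0$ as $n\to\infty$ for every $F$. Then we can build a decreasing Cauchy sequence $(v_{F_j})$ with $\bigcup_jF_j$ infinite and co-infinite. Its infimum would be $0$ on that union and $1$ elsewhere, which is not a convergent sequence. So there are $F$, $\e>0$, and an infinite $N\subseteq\Nb\setminus F$ with $\rho(v_{F\cup\{n\}},v_F)\ge\e$ for all $n\in N$.

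Let $w_n(s)$ be $v_F$ with its $n$th entry changed to $s$. By the ultrametric inequality, for each $n\in N$ there are $s_n,s'_n\in[0,1]$ with $|s_n-s'_n|\le2^{-n}$ and $\rho(w_n(s_n),w_n(s'_n))\ge\e$. Shrinking $N$, we may assume that $s_n$ tends to some $s$. For $I\subseteq N$, define $x_I\in L$ to be $0$ on $F$, to be $s'_n$ at $n\in I$, to be $s_n$ at $n\in N\setminus I$, and to be $s$ elsewhere. If $n\in I\setminus J$, then
\[
 \rho(x_I,x_J)\ge\rho(x_I\vee w_n(0),x_J\vee w_n(0))=\rho(w_n(s'_n),w_n(s_n))\ge\e.
\]
So $\rho$ is not separable.
\end{proof}

Finally, a Polish topology with a continuous join is not enough for a semilattice to occur in a countable language.

\begin{prop}
The semilattice $L$ of non-zero elements of the Lebesgue measure algebra of $[0,1]$ is not isomorphic to $\Def(T)$ for any theory $T$ in a countable language.
\end{prop}
\begin{proof}
Otherwise we may regard $L$ as a separable function semilattice. Consider the sets $\{a:e(a,b)<r\}$, where $b$ ranges over a countable dense set and $r$ is a rational with $0<r\le e(1^L,b)$. They are downward closed and closed under joins, and they omit $1^L$. They cover $L\setminus\{1^L\}$, since $e(a,a)=0<e(1^L,a)$ for $a\ne1^L$. Enumerate them as $(J_n)_{n\in\Nb}$.

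As $1^L$ is a finite join of elements of measure at most $2^{-n-2}$, one such element $a_n$ lies outside $J_n$. The countable join of the $a_n$ has measure at most $\frac12$ and lies in no $J_n$, a contradiction.
\end{proof}

The arXiv version of \cite[Sec.~2.5]{HSem} mentions the measure algebra as an example of a lattice of filters in a countable meet-semilattice. The proposition shows that this example should be removed. The theorem proved in that section is not affected.

\end{document}
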